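\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\IMPL}{\supset}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\var}{\mathit{var}}
\newcommand{\EQ}{\mathit{EQ}}
\newcommand{\down}{{\downarrow}}
\newcommand{\TE}[1]{\mathcal{T}_E[#1]}
\newcommand{\TS}[1]{\mathcal{T}_S[#1]}
\newcommand{\M}[2]{\mathcal{M}[#1,#2]}
\newcommand{\coNP}{\textup{co-NP}}

\title{Reductions and Complexity for Equilibrium Logic\\
and Nested Logic Programs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pearce, Tompits, and Woltran encoded the reasoning tasks of equilibrium logic
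and nested logic programs, together with ordinary, uniform, and strong
equivalence, as quantified Boolean formulas (QBFs), and determined the
complexity of each task. Their proof depends on earlier characterisations of
equivalence and on several earlier hardness theorems. We give a short proof
from the definitions, importing only the standard completeness results for
QBFs. The chief simplification is a reduction which uses one new atom to give
every classical model of a program one additional here-and-there model, with
empty ``here'' part. It yields the lower bounds for all three equivalences at
once. In particular, the $\Pi^P_2$-hardness of uniform equivalence follows in
a few lines from that of inconsistency.

\medskip\noindent
\emph{Keywords:} answer-set programming, equilibrium logic, quantified Boolean
formulas, uniform equivalence, computational complexity
\end{abstract}

\section{Introduction}

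\emph{Equilibrium logic} \citep{Pearce97} assigns stable models to arbitrary
propositional theories by selecting minimal models in the logic of
\emph{here-and-there}. The \emph{nested logic programs} of \citet{LTT99} form
one of its fragments. \citet{PTW09}, henceforth PTW, established the following
for both formalisms:
\begin{itemize}
\item equilibrium models and stable models are the models of QBFs
constructible in polynomial time, which gives encodings of consistency, brave
reasoning, and skeptical reasoning (their Theorems~1 and~2, Corollaries~1
and~2);
\item ordinary, uniform, and strong equivalence have such encodings too (their
Theorem~6 and Corollary~4); and
\item the upper bounds supplied by these encodings are tight (their
Theorems 9--12).
\end{itemize}
We reprove all three parts, with the same encodings. They appear below as
Theorems~\ref{thm:eq}--\ref{thm:complexity} and Corollary~\ref{cor:tasks}.

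The original proof draws on the correspondence between stable and equilibrium
models and the characterisation of strong equivalence \citep{LPV01}, on the
characterisation of uniform equivalence \citep{PV04}, and on the hardness
theorems of \citet{EG95} and \citet{EF03}. We assume none of these. Our
arguments concern a single object: for a theory $T$ and an interpretation $I$,
the family $N_T(I)$ of those proper subsets $J$ of $I$ for which $\tuple{J,I}$
is a here-and-there model of $T$. At a classical model $I$,
\begin{itemize}
\item strong equivalence compares the families themselves,
\item uniform equivalence compares their downward closures, and
\item ordinary equivalence compares only whether they are empty.
\end{itemize}
Suppose now that we insert the set $\emptyset$ into a family that lacks it.
The family always changes. Its downward closure changes only if the family was
empty, which means that $I$ was an equilibrium model. One new atom suffices to
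make this insertion for all $I$ simultaneously (Lemma~\ref{lem:guard}), and
the three lower bounds for equivalence follow.

This reduction is the step that we believe to be new. It replaces both the
dedicated QBF reduction for uniform equivalence \citep{EF03,EFW07} and the
separate reduction for strong equivalence. The other steps are condensed forms
of known arguments, credited in Section~\ref{sec:related}. In particular,
Theorem~\ref{thm:eq} taken alone is a routine induction, and we claim no
improvement over its existing short proofs.

Section~\ref{sec:background} fixes the definitions.
Section~\ref{sec:char} verifies the encodings, and
Section~\ref{sec:complexity} proves the complexity bounds.
Sections~\ref{sec:related} and~\ref{sec:conclusion} discuss earlier work and
the scope of the proof.

\section{Background}\label{sec:background}

Formulas are built from atoms, $\top$, and $\bot$ with $\neg$, $\wedge$,
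$\vee$, and $\IMPL$; the connective $\equiv$ is the usual abbreviation. A
\emph{theory} $T$ is a finite set of formulas, read as a conjunction, and
$\var(T)$ is its set of atoms. An \emph{interpretation} is a set of atoms, and
$I\models T$ denotes classical satisfaction. The symbol $\subset$ means proper
inclusion. Priming a formula or a set replaces every atom $p$ by a new atom
$p'$, and double priming replaces it by a new atom $p''$.

\subsection{Equilibrium Logic}

An \emph{HT-interpretation} is a pair $\tuple{J,I}$ with $J\subseteq I$. It is
a Kripke model with two worlds $h\le t$, whose true atoms are $J$ and $I$,
respectively. The constants, $\wedge$, and $\vee$ are evaluated within each
world. A formula $\neg\varphi$ is true at a world iff $\varphi$ is false there
and at every later world. A formula $\varphi\IMPL\psi$ is true at a world iff,
there and at every later world, $\varphi$ is false or $\psi$ is true. We write
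$\tuple{J,I}\models\varphi$, and call $\tuple{J,I}$ an \emph{HT-model} of
$\varphi$, if $\varphi$ is true at $h$.

Truth at $t$ is classical truth under $I$, since $t$ has no later world. Truth
at $h$ implies truth at $t$: this holds for atoms and constants, is preserved
by $\wedge$ and $\vee$, and is built into the clauses for $\neg$ and $\IMPL$.
The last two clauses therefore read
\begin{align}
\tuple{J,I}\models\neg\varphi
&\quad\text{iff}\quad I\models\neg\varphi,\label{eq:neg}\\
\tuple{J,I}\models\varphi\IMPL\psi
&\quad\text{iff}\quad
\big(\tuple{J,I}\not\models\varphi\text{ or }\tuple{J,I}\models\psi\big)
\text{ and }I\models\varphi\IMPL\psi.\label{eq:imp}
\end{align}
By induction, $\tuple{I,I}\models\varphi$ iff $I\models\varphi$. Put
\[
N_T(I)=\{J\subset I\mid \tuple{J,I}\models T\}.
\]
This family is empty whenever $I\not\models T$. The pair $\tuple{I,I}$ is an
\emph{equilibrium model} of $T$, written $I\in\EQ(T)$, iff $I\models T$ and
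$N_T(I)=\emptyset$. Consequently,
\begin{equation}\label{eq:union}
I\in\EQ(T\cup S)\quad\text{iff}\quad
I\models T,\ \ I\models S,\ \text{ and }\ N_T(I)\cap N_S(I)=\emptyset.
\end{equation}
A theory is \emph{consistent} if it has an equilibrium model. A formula is a
\emph{brave} (\emph{skeptical}) \emph{consequence} of $T$ if it holds in some
(every) equilibrium model of $T$.

The first lemma disposes of atoms that do not occur in the theory.

\begin{lemma}\label{lem:local}
Let $\var(T)\subseteq V$ and let $R$ be a set of atoms. Then
$I\in\EQ(T\cup R)$ iff $I\cap V\in\EQ(T\cup(R\cap V))$ and
$I\setminus V=R\setminus V$. In particular, $I\in\EQ(T)$ implies
$I\subseteq V$.
\end{lemma}

\begin{proof}
For $J\subseteq I$, we have $\tuple{J,I}\models T\cup R$ iff
\[
\tuple{J\cap V,I\cap V}\models T\cup(R\cap V)
\quad\text{and}\quad R\setminus V\subseteq J\setminus V.
\]
These conditions constrain $J\cap V$ and $J\setminus V$ independently. So
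$J=I$ is the unique solution iff $I\cap V$ is the unique solution of the first
and $I\setminus V$ is the unique solution of the second.
\end{proof}

\subsection{Logic Programs}

An \emph{expression} is a formula without $\IMPL$. A (\emph{nested})
\emph{program} $\Pi$ is a finite set of rules $r$ of the form
$H(r)\leftarrow B(r)$, where $H(r)$ and $B(r)$ are expressions. We identify
$r$ with $B(r)\IMPL H(r)$, so that programs are theories. The \emph{fact}
$p\leftarrow\top$ has the same HT-models as $p$, and we do not distinguish
them. A program is \emph{disjunctive} if its heads are disjunctions of atoms
and its bodies are conjunctions of literals. The empty disjunction is $\bot$
and the empty conjunction is $\top$.

The \emph{reduct} $\Pi^I$ arises by replacing each outermost subformula
$\neg\varphi$ by its truth value, $\top$ or $\bot$, under $I$. A \emph{stable
model} of $\Pi$ is an interpretation $I$ that is a $\subseteq$-minimal model
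of $\Pi^I$. The reasoning tasks for programs are defined with stable models in
place of equilibrium models.

\subsection{Quantified Propositional Logic}

In a QBF, $\exists V$ and $\forall V$ range over the truth assignments to a
finite set $V$ of atoms. We write $V\le V'$ for
$\bigwedge_{p\in V}(p\IMPL p')$ and $V<V'$ for
$(V\le V')\wedge\neg(V'\le V)$, and likewise for other pairs of copies of $V$.
For $J,I\subseteq V$, these two formulas are true under $J\cup I'$ iff
$J\subseteq I$ and $J\subset I$, respectively.

\section{Characterisations}\label{sec:char}

Throughout this section, $V$ is any finite set containing all atoms of the
theories, programs, and queries under discussion.\footnote{When encodings are
combined, they must be formed over a common $V$, and the statements of PTW
have to be read in this way. For example, $\{p\}$ and $\{p,\neg q\}$ have the
same equilibrium models, but their encodings over their own atoms are
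equivalent to $p'$ and $p'\wedge\neg q'$, respectively.}

\subsection{Encodings for Equilibrium Logic}

\begin{definition}[PTW]
The translation $\tau$ fixes atoms and constants, commutes with $\wedge$ and
$\vee$, and satisfies
\[
\tau[\neg\varphi]=\neg\varphi',\qquad
\tau[\varphi\IMPL\psi]=(\tau[\varphi]\IMPL\tau[\psi])\wedge
(\varphi'\IMPL\psi').
\]
\end{definition}

Each connective of $\varphi$ contributes at most one primed copy of a
subformula. So $\tau[\varphi]$ has at most quadratic size, and linear size for
programs.\footnote{The bound $n+(n+1)\log_2(n+1)$ in Proposition~5 of PTW, for
formulas with $n$ connectives, is too small. A left-nested chain of $n$
implications translates to a formula with $n(n+5)/2$ connectives, which
exceeds it at $n=3$. Only polynomial size is needed for the theorems.} All
encodings below are thus computable in polynomial time.

\begin{lemma}\label{lem:tau}
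For $J\subseteq I\subseteq V$, we have $\tuple{J,I}\models\varphi$ iff
$J\cup I'\models\tau[\varphi]$. Hence, for all $J,I\subseteq V$, we have
$J\in N_T(I)$ iff $J\cup I'\models(V<V')\wedge\tau[T]$.
\end{lemma}

\begin{proof}
We use induction on $\varphi$. Atoms, constants, $\wedge$, and $\vee$ are
treated identically on both sides. Since $J\cup I'\models\psi'$ iff
$I\models\psi$, the cases of $\neg$ and $\IMPL$ are (\ref{eq:neg}) and
(\ref{eq:imp}).
\end{proof}

\begin{theorem}\label{thm:eq}
For $I\subseteq V$, the pair $\tuple{I,I}$ is an equilibrium model of $T$ iff
$I'$ is a model of
\[
\TE{T}=T'\wedge\neg\exists V\big((V<V')\wedge\tau[T]\big).
\]
\end{theorem}

\begin{proof}
The first conjunct says $I\models T$. By Lemma~\ref{lem:tau}, the second says
$N_T(I)=\emptyset$.
\end{proof}

As every $I\in\EQ(T)$ is a subset of $V$, we obtain:

\begin{corollary}\label{cor:tasks}
For a theory $T$ and a formula $\varphi$,
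\begin{enumerate}
\item $T$ is consistent iff $\exists V'\,\TE{T}$ is valid;
\item $\varphi$ is a brave consequence of $T$ iff
$\exists V'(\TE{T}\wedge\varphi')$ is valid; and
\item $\varphi$ is a skeptical consequence of $T$ iff
$\forall V'(\TE{T}\IMPL\varphi')$ is valid.
\end{enumerate}
\end{corollary}

\subsection{Encodings for Logic Programs}

\begin{lemma}\label{lem:reduct}
If $I\models\Pi$, then $N_\Pi(I)=\{J\subset I\mid J\models\Pi^I\}$. The stable
models of $\Pi$ are exactly the members of $\EQ(\Pi)$.
\end{lemma}

\begin{proof}
By (\ref{eq:neg}), $\tuple{J,I}$ satisfies an expression iff $J$ satisfies its
reduct with respect to $I$. The first claim now follows from (\ref{eq:imp}).
For the second, note in addition that $I\models\Pi^I$ iff $I\models\Pi$.
\end{proof}

\begin{theorem}\label{thm:lp}
An interpretation $I\subseteq V$ is a stable model of $\Pi$ iff $I'$ is a
model of
\[
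\TS{\Pi}=\Pi'\wedge\neg\exists V\Big((V<V')\wedge
\bigwedge_{r\in\Pi}\big(\tau[B(r)]\IMPL\tau[H(r)]\big)\Big).
\]
Corollary~\ref{cor:tasks} holds for programs with $\mathcal{T}_S$ in place of
$\mathcal{T}_E$.
\end{theorem}

\begin{proof}
The formula $\TE{\Pi}$ differs from $\TS{\Pi}$ only by having the conjuncts of
$\Pi'$ inside the quantifier as well. These contain no atom of $V$ and are
already asserted outside, so the two formulas are equivalent. Apply
Lemma~\ref{lem:reduct} and Theorem~\ref{thm:eq}.
\end{proof}

\subsection{Characterising Different Notions of Equivalence}

Consider the condition $\EQ(T_1\cup S)=\EQ(T_2\cup S)$. The theories $T_1$ and
$T_2$ are
\begin{enumerate}
\item \emph{ordinarily equivalent} ($T_1\equiv_o T_2$) if it holds for
$S=\emptyset$,
\item \emph{uniformly equivalent} ($T_1\equiv_u T_2$) if it holds for every
set $S$ of atoms, and
\item \emph{strongly equivalent} ($T_1\equiv_s T_2$) if it holds for every
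theory $S$.
\end{enumerate}
For programs one compares stable models, and in the third case $S$ ranges over
programs only. By Lemma~\ref{lem:reduct}, this restriction is the sole
difference, and the next lemma shows that it has no effect.

For a family $N$ of sets, let
$\down N=\{J\mid J\subseteq K\text{ for some }K\in N\}$.

\begin{lemma}\label{lem:equiv}
For theories $T_1$ and $T_2$,
\begin{enumerate}
\item[(u)] $T_1\equiv_u T_2$ iff they are classically equivalent and
$\down N_{T_1}(I)=\down N_{T_2}(I)$ for all $I\subseteq V$;
\item[(s)] $T_1\equiv_s T_2$ iff they are classically equivalent and
$N_{T_1}(I)=N_{T_2}(I)$ for all $I\subseteq V$, that is, iff they have the
same HT-models.
\end{enumerate}
Part (s) remains true if only programs may be added.
\end{lemma}

\begin{proof}
For $J\subseteq I\subseteq V$, let $C$ be the program
$J\cup\{p\IMPL q\mid p,q\in I\setminus J\}$. Then $I$ satisfies both $J$ and
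$C$. For $K\subset I$, the pair $\tuple{K,I}$ satisfies $J$ iff
$J\subseteq K$. It satisfies $C$ iff $K=J$, because $K$ must contain $J$ and
either none or all of $I\setminus J$. So (\ref{eq:union}) gives, for every $T$,
\begin{align}
I\in\EQ(T\cup J)&\quad\text{iff}\quad
I\models T\text{ and }J\notin\down N_T(I),\label{eq:testu}\\
I\in\EQ(T\cup C)&\quad\text{iff}\quad
I\models T\text{ and }J\notin N_T(I).\label{eq:tests}
\end{align}
For $J=I$, both right-hand sides say $I\models T$. Recall also that
$N_T(I)=\emptyset$ if $I\not\models T$. Hence $T_1$ and $T_2$ agree on
(\ref{eq:testu}) for all $J\subseteq I\subseteq V$ iff the condition in (u)
holds, and they agree on (\ref{eq:tests}) for all such $J,I$ iff the condition
in (s) holds.

By Lemma~\ref{lem:local}, uniform equivalence need only be checked for added
atoms and candidate models within $V$, and a model must contain the added
atoms. So it is the same as agreement on (\ref{eq:testu}), which proves (u).
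Strong equivalence implies agreement on (\ref{eq:tests}), even if only
programs may be added. Conversely, if $T_1$ and $T_2$ have the same HT-models,
then so do $T_1\cup S$ and $T_2\cup S$, for every $S$. This proves (s).
\end{proof}

\begin{example}\label{ex:shift}
The classically equivalent theories $\{p\vee q\}$ and
$\{\neg q\IMPL p,\ \neg p\IMPL q\}$ have empty families at every proper subset
of $\{p,q\}$. At $\{p,q\}$ their families are $\{\{p\},\{q\}\}$ and
$\{\emptyset,\{p\},\{q\}\}$. So they are uniformly but not strongly
equivalent.
\end{example}

Let $\tau''[T]$ be $\tau[T]$ with every unprimed atom $p$ replaced by $p''$,
and put
\[
\M{T_1}{T_2}=\big((V<V')\wedge\tau[T_1]\big)\IMPL
\exists V''\big((V\le V'')\wedge(V''<V')\wedge\tau''[T_2]\big).
\]

\begin{theorem}\label{thm:equiv}
For theories or programs $T_1$ and $T_2$,
\begin{enumerate}
\item[(i)] $T_1\equiv_o T_2$ iff $\forall V'(\TE{T_1}\equiv\TE{T_2})$ is
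valid;
\item[(ii)] $T_1\equiv_u T_2$ iff
$\forall V\forall V'\big((T_1\equiv T_2)\wedge\M{T_1}{T_2}\wedge
\M{T_2}{T_1}\big)$ is valid; and
\item[(iii)] $T_1\equiv_s T_2$ iff
$\forall V\forall V'\big((V\le V')\IMPL(\tau[T_1]\equiv\tau[T_2])\big)$ is
valid.
\end{enumerate}
For programs, $\mathcal{T}_S$ may replace $\mathcal{T}_E$ in (i).
\end{theorem}

\begin{proof}
Part (i) and the final claim follow from Theorems~\ref{thm:eq}
and~\ref{thm:lp}. By Lemma~\ref{lem:tau}, the formula $\M{T_1}{T_2}$ says
under $J\cup I'$ that $J\in N_{T_1}(I)$ implies $J\in\down N_{T_2}(I)$. Two
families have the same downward closure iff each lies in the downward closure
of the other. So (ii) is Lemma~\ref{lem:equiv}(u). By Lemma~\ref{lem:tau}
again, (iii) is Lemma~\ref{lem:equiv}(s).
\end{proof}

\section{Complexity}\label{sec:complexity}

The following standard facts are the only results that we use without proof.
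Completeness refers to polynomial-time many-one reductions.

\begin{proposition}[\citealp{Cook71,Stockmeyer76,Wrathall76}]\label{prop:qbf}
For closed QBFs with propositional matrix $\varphi$, validity is in $\coNP$
for the form $\forall X\varphi$, in $\Sigma^P_2$ for
$\exists X\forall Z\varphi$, and in $\Pi^P_2$ for $\forall X\exists Z\varphi$.
For $\varphi$ in conjunctive normal form, unsatisfiability of $\varphi$ is
$\coNP$-hard and validity of $\forall X\exists Z\varphi$ is $\Pi^P_2$-hard.
\end{proposition}

Two constructions give all the lower bounds. The first is a form of the
saturation technique of \citet{EG95}.

\begin{lemma}\label{lem:sat}
Deciding whether a program has no stable model is $\Pi^P_2$-hard, even for
disjunctive programs.
\end{lemma}

\begin{proof}
Given $\forall X\exists Z\varphi$ with $\varphi$ in conjunctive normal form,
take a new atom $w$ and let $\Pi$ consist of the rules
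\begin{center}
\begin{tabular}{cll}
(a) & $x\vee\neg x\leftarrow\top$ & for $x\in X$,\\
(b) & $w\leftarrow\neg w$, & \\
(c) & $z\leftarrow w$ & for $z\in Z$,\\
(d) & $w\vee\bigvee_i a_i\leftarrow\bigwedge_j b_j$ &
for each clause $\bigvee_i a_i\vee\bigvee_j\neg b_j$ of $\varphi$.
\end{tabular}
\end{center}
The classical models over $\var(\Pi)$ are the sets $I=A\cup Z\cup\{w\}$ with
$A\subseteq X$. Fix one, let $J\subset I$, and evaluate $\Pi^I$ under $J$. The
reduct of (a) says $A\subseteq J$, and that of (b) is trivially true. Given
$A\subseteq J\ne I$, the rules (c) say $w\notin J$. The rules (d) then say
$J\models\varphi$. By Lemma~\ref{lem:reduct},
\[
N_\Pi(I)=\{A\cup B\mid B\subseteq Z,\ A\cup B\models\varphi\}.
\]
So $\Pi$ has no stable model iff $\forall X\exists Z\varphi$ is valid.

For a disjunctive program, replace (a) by $x\vee\bar x\leftarrow\top$ with
$\bar x$ new. A stable model contains exactly one of $x$ and $\bar x$, since
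otherwise $\bar x$ could be deleted. For such $I$, the new rules force $J$ to
agree with $I$ on all $x$ and $\bar x$, and the rest of the argument is
unchanged.
\end{proof}

The second construction reproduces the pattern of Example~\ref{ex:shift} at
every classical model of an arbitrary program.

\begin{lemma}\label{lem:guard}
Let $\Pi$ be a program, let $u$ be a new atom, and put
\begin{align*}
\Pi_1&=\Pi\cup\{u\leftarrow\top\},\\
\Pi_2&=\{H(r)\leftarrow B(r)\wedge u\mid r\in\Pi\}\cup
\{u\leftarrow v\mid v\in\var(\Pi)\}\cup\{u\leftarrow\neg u\}.
\end{align*}
Then each of $\Pi_1\equiv_o\Pi_2$ and $\Pi_1\equiv_u\Pi_2$ holds iff $\Pi$ has
no stable model, and $\Pi_1\equiv_s\Pi_2$ holds iff $\Pi$ has no classical
model.
\end{lemma}

\begin{proof}
We work over $V=\var(\Pi)\cup\{u\}$. The programs $\Pi_1$ and $\Pi_2$ have the
same classical models, namely the models of $\Pi$ that contain $u$. Fix such a
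model $I$ and let $J\subset I$. If $u\in J$, then both $\Pi_1^I$ and $\Pi_2^I$
hold under $J$ iff $J\models\Pi^I$. If $u\notin J$, then $\Pi_1^I$ fails,
while $\Pi_2^I$ holds iff $J=\emptyset$. Hence
\[
N_{\Pi_2}(I)=N_{\Pi_1}(I)\cup\{\emptyset\}
\quad\text{and}\quad\emptyset\notin N_{\Pi_1}(I).
\]
The two families thus differ at every classical model, and
Lemma~\ref{lem:equiv}(s) gives the claim about $\equiv_s$. Their downward
closures differ iff $N_{\Pi_1}(I)$ is empty, that is, iff $I$ is a stable
model of $\Pi_1$. By Lemma~\ref{lem:equiv}(u), $\Pi_1\equiv_u\Pi_2$ iff
$\Pi_1$ has no stable model. The same holds for $\equiv_o$, because $\Pi_2$
has no stable model. Finally, $\Pi_1$ has a stable model iff $\Pi$ has one, by
Lemma~\ref{lem:local}.
\end{proof}

\begin{theorem}\label{thm:complexity}
For equilibrium logic, for nested programs, and for disjunctive programs,
\begin{enumerate}
\item consistency and brave reasoning are $\Sigma^P_2$-complete;
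\item skeptical reasoning, ordinary equivalence, and uniform equivalence are
$\Pi^P_2$-complete; and
\item strong equivalence is $\coNP$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
For membership, consider the QBFs of Corollary~\ref{cor:tasks} and
Theorem~\ref{thm:equiv}. The one for strong equivalence has a single universal
block. Each of the others has a leading block, followed by a Boolean
combination of propositional formulas and formulas $\exists U\alpha$ with
$\alpha$ propositional. Expand $\IMPL$ and $\equiv$ in this combination, push
negations inwards, and rename bound atoms apart. The inner blocks have
disjoint scopes, so they can be moved to the front in any order. Moving first
those of the same kind as the leading block gives the prefix $\exists\forall$
in Part~1 and $\forall\exists$ in Part~2. Now apply
Proposition~\ref{prop:qbf}.

For hardness, it suffices to consider disjunctive programs. A program has a
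stable model iff $\top$ is a brave consequence, iff $\bot$ is not a skeptical
consequence. So Lemma~\ref{lem:sat} settles the three reasoning tasks. The
construction of Lemma~\ref{lem:guard} takes polynomial time and keeps programs
disjunctive. Together with Lemma~\ref{lem:sat}, it settles ordinary and
uniform equivalence. Applied to a set of clauses, each written as a rule
$\bigvee_i a_i\leftarrow\bigwedge_j b_j$, it reduces unsatisfiability to
strong equivalence.
\end{proof}

\section{Related Work}\label{sec:related}

\subsection{Translations into Classical Logic}

All encodings in Section~\ref{sec:char} are those of PTW. \citet{Lin02}
independently found the classical encoding of strong equivalence for
disjunctive programs, and \citet{FLL11} develop a first-order counterpart of
$\tau$. Lemma~\ref{lem:tau} is the usual induction for such translations. It
is shorter than the appendix of PTW only because $J\subseteq I$ is fixed
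beforehand, so that $V\le V'$ need not be carried through the cases.
Lemma~\ref{lem:reduct} is due to \citet{Pearce97} and \citet{LPV01}; its
description of HT-models by reducts is the viewpoint of \citet{Turner03}.

\subsection{Program Equivalence}

Lemma~\ref{lem:equiv}(s) and the test program $C$ come from \citet{LPV01}.
Lemma~\ref{lem:equiv}(u) is due to \citet{EF03} for disjunctive programs and
to \citet{PV04} for theories. Common treatments of both notions were given by
\citet{Truszczynski06}, \citet{Woltran08}, and \citet{Fink11}. The last is
closest to ours: the pairs satisfying the right-hand sides of (\ref{eq:testu})
and (\ref{eq:tests}) are, respectively, Fink's there-closed countermodels and
his equivalence interpretations. Example~\ref{ex:shift} is a standard one; see
\citet{EFW07}.

\subsection{Lower Bounds}

The statement of Lemma~\ref{lem:sat} and the saturation idea belong to
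\citet{EG95}. Reducing inconsistency to ordinary equivalence is well known
\citep{Turner03}, and \citet{TW09} use reductions from the same problem, with
a new atom, for certain relativised equivalences.

For uniform equivalence, the hardness proof known to us is that of
\citet{EF03} and \citet{EFW07}, which constructs two programs directly from a
QBF and analyses their models. It also shows that one of the programs can be
taken to be negation-free. Our argument does not give this refinement, which
is not part of the results of PTW. Lemma~\ref{lem:guard}, on the other hand,
never inspects the rules of $\Pi$ and treats the three equivalences together.
We are not aware of an earlier occurrence of it.

\section{Concluding Remarks}\label{sec:conclusion}

We have derived the encodings of PTW for reasoning and equivalence, and the
matching complexity bounds, from the definitions and
Proposition~\ref{prop:qbf}. Their supplementary material on circumscription,
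strong negation, the complexity of here-and-there itself, and a second
encoding of uniform equivalence has not been treated.

Lemma~\ref{lem:guard} applies to any class of programs that is closed under
adding a body atom to every rule and adding the rules $u\leftarrow\top$,
$u\leftarrow v$, and $u\leftarrow\neg u$. In every such class, uniform
equivalence is at least as hard as inconsistency, so no separate hardness
proof is needed for it.

\end{document}
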